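\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\btau}{\pmb{\tau}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\domp}{\mathsf{Dom}^{+}}
\newcommand{\eps}{\varepsilon}

\title{Which Sets Are the Characteristic Points of a Recursive System?}
\author{Claude}
\date{Autonomous unpublished manuscript}

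\begin{document}

\begin{abstract}
The radius of convergence of the solution of a recursive system $\bfy=\bG(x,\bfy)$ is usually sought among its characteristic points. Bell, Burris and Yeats proved that these points form an antichain, showed how to recognize the one that gives the radius, and asked whether there are always finitely many. We sharpen their theorem to conditions that are both necessary and sufficient.

Call the characteristic points that do not give the radius \emph{spurious}. For well-conditioned systems of $m\ge2$ equations we prove:
\begin{enumerate}
\item all characteristic points lie on a level set of a single nonnegative power series, and none lies below a weighted geometric mean of the others;
\item every finite set of positive points with the latter property is the full set of characteristic points of some system;
\item a set is the set of spurious points interior to the domain of some system iff it satisfies a bound $x^n\le Cy_i$ and, in logarithmic coordinates, is cut out by a real analytic equation from a real analytic convex hypersurface with positive curvature and positive normals;
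\item a polynomial system can have infinitely many characteristic points. Their set can have dimension $m-1$, but no more, and as $m$ varies the spurious points realize every set defined by polynomial equations and strict inequalities, up to isomorphism.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Consider a generating function specified by one nonlinear equation $y=G(x,y)$ with nonnegative coefficients. Meir and Moon \cite{MM} showed in 1989 that the pair of equations $y=G$, $G_y=1$ has at most one positive solution inside the domain of $G$, and that its first coordinate is then the radius of convergence. In the 1990s Lalley \cite{La}, Woods \cite{Wo} and Drmota \cite{Dr} carried the asymptotic theory over to irreducible systems $\bfy=\bG(x,\bfy)$ of $m$ equations. There one studies the positive solutions of
\[
\bfy=\bG(x,\bfy),\qquad \det\big(I-J_\bG(x,\bfy)\big)=0,
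\]
the \emph{characteristic points} (see \cite[VII.6]{FS}). The hope is to find among them the \emph{extreme point} $(\rho,\btau)$, formed by the radius of convergence and the values of the generating functions there.

Bell, Burris and Yeats \cite{BBY} found that a system can have several characteristic points. They proved that these form an antichain, that the spectral radius of $J_\bG$ at such a point equals $1$ exactly when the point is $(\rho,\btau)$, and that this point, if present, has the strictly largest first coordinate. They closed by asking how to locate $(\rho,\btau)$ when it is not characteristic, and whether the characteristic points are always finite in number.

In 2025 Pivoteau and Salvy \cite{PS} extended the eigenvalue criterion to a wider class of irreducible systems. They also proved that there is no nonnegative solution with $x>\rho$, which allows $\rho$ to be located by dichotomy. For a fixed value of $x$, the least solution of a polynomial system has been studied in depth (see, e.g., \cite{EKL}). Gwynne and Liu \cite{GL}, working with branching processes in logarithmic coordinates, gave conditions for a larger solution to exist and showed that it need not be unique. As far as we know, the finiteness question has remained open, and no converse to the antichain theorem has been found.

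The goal of this paper is to determine which sets of characteristic points occur. They need not be finite: every point $\big(t/(2+2t^2),\,t,\,1/t\big)$ with $t>0$ is a characteristic point of
\begin{equation}\label{curve}
y_1=x\big(1+2y_1^2+y_1^2y_2^2\big),\qquad y_2=x\big(1+2y_2^2+y_1^2y_2^2\big).
\end{equation}
On the other hand they are more constrained than an antichain. Theorem \ref{level} places all of them on a hypersurface $Q=1$, where $Q$ has nonnegative coefficients, just as $G_y=1$ does for one equation. This forces convexity in logarithmic coordinates. Our main result, Theorem \ref{main}, says that this convexity, analyticity and one obvious inequality are the \emph{only} constraints on the interior characteristic points other than $(\rho,\btau)$. It holds for every $m\ge2$, with no finiteness or compactness assumption. For finite sets, Theorem \ref{finite} also accounts for the extreme point and for boundary points.

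The converse rests on Proposition \ref{interp}, which writes analytic functions on a logarithmically convex hypersurface as nonnegative power series. It belongs to a line of results that includes P\'olya's theorem on forms positive on a simplex \cite{Po}, its Hermitian version due to Catlin and D'Angelo \cite{CD}, and Lempert's sums of squares on real analytic strictly pseudoconvex boundaries \cite{Le1,Le2}. We need monomials and a noncompact hypersurface, and give a direct proof. Obtaining positive coefficients from the saddle point method is a known idea; see De Angelis \cite{DA}.

We do not classify infinite sets of characteristic points on the boundary of the domain of $\bG$. For these we have only Theorem \ref{level} and Corollary \ref{convex}.

\subsection{Outline}
Section \ref{sec wc} recalls the setting. Section \ref{sec level} proves Theorem \ref{level} and draws the necessary conditions from it. Section \ref{sec interp}, which does not involve systems, leads to Proposition \ref{interp}. Section \ref{sec build} proves Theorems \ref{main} and \ref{finite}, and Section \ref{sec poly} treats polynomial systems. Some open problems follow. Examples are in Appendix \ref{examples}, and the standard facts that we use are listed in Appendix \ref{background}.

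\section{Well-conditioned systems}\label{sec wc}

Throughout, $d=m+1$, $\bfz=(x,y_1,\dots,y_m)$ and $\Pi=xy_1\cdots y_m$. Logarithms, exponentials and inequalities of vectors are taken in each coordinate, and $\one=(1,\dots,1)$. For real power series, $F\preceq F'$ means that $F'-F$ is \emph{nonnegative}, that is, has nonnegative coefficients. The series $F^\sharp$ is obtained from $F$ by replacing each coefficient by its absolute value. A series \emph{contains} the monomials that have a nonzero coefficient in it. The set of positive points at which a nonnegative series $F$ converges is $\domp(F)$.

\begin{definition}[\cite{BBY}]
A system $\bfy=\bG(x,\bfy)$ is \emph{well-conditioned} if
\begin{enumerate}
\item the $G_i$ are nonnegative series that converge at some positive point;
\item each $G_i$ is divisible by $x$, and $G_i(x,\mathbf 0)\ne0$;
\item the Jacobian $J=J_\bG=(\partial G_i/\partial y_j)$ is irreducible;
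\item some $\partial^2G_i/\partial y_j\partial y_k$ is nonzero.
\end{enumerate}
\end{definition}

Such a system has a unique solution $\bT(x)$ in nonnegative series. The $T_i$ have a common radius of convergence $\rho\in(0,\infty)$, the vector $\btau=\bT(\rho)$ is finite, and $(a,\bT(a))$ is a positive solution for $0<a\le\rho$ \cite[Proposition 3]{BBY}. For a positive point $p$ let $\Lambda(p)$ be the spectral radius of $J(p)$, with $\Lambda(p)=\infty$ if an entry diverges.

\begin{definition}
The set $\CP$ of \emph{characteristic points} consists of the positive solutions at which $J$ is finite and $\det(I-J)=0$. A characteristic point is \emph{spurious} if it differs from $(\rho,\btau)$, and \emph{interior} if it lies in the interior of $\domp(\bG)$.\footnote{The characteristic points of Flajolet and Sedgewick \cite{FS} are the interior ones.}
\end{definition}

The following is contained in Lemmas 10 and 12, Proposition 11, and Theorems 14 and 21 of \cite{BBY}.

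\begin{proposition}[Bell, Burris, Yeats]\label{known}
For a well-conditioned system:
\begin{enumerate}
\item $\Lambda(a,\bT(a))<1$ for $0<a<\rho$, and $\Lambda(\rho,\btau)\le1$.
\item If $(\rho,\btau)$ is in the interior of $\domp(\bG)$ then it belongs to $\CP$.
\item $\CP$ is an antichain. If it contains $(\rho,\btau)$ then all its other points have $x<\rho$.
\item Each $p\in\CP$ has $\Lambda(p)\ge1$, with equality iff $p=(\rho,\btau)$.
\end{enumerate}
\end{proposition}

\section{A Level Set Through the Characteristic Points}\label{sec level}

In this section $\bfy=\bG(x,\bfy)$ is any well-conditioned system.

\subsection{A matrix of divided differences}
We use an integrated form of the mean value argument of \cite[Proposition 19]{BBY}. Put
\[
M(x,\bfy)=\int_0^1J\big(x,(1-t)\bT(x)+t\bfy\big)\,dt .
\]
The entries of $M$ are nonnegative series divisible by $x$, and $M_{ij}\neq0$ iff $J_{ij}\ne0$. The first conclusion of the next lemma is known; see \cite{PS} and \cite[Lemma 2.3]{GL}.

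\begin{lemma}\label{solutions}
If $(a,\bfb)$ is a positive solution then $a\le\rho$, and either $\bfb=\bT(a)$ or $\bfb>\bT(a)$. In the second case $M(a,\bfb)$ is finite with spectral radius $1$, and $\Lambda(a,\bfb)>1$.
\end{lemma}

\begin{proof}
The iterates $\bT^{(0)}=\mathbf 0$, $\bT^{(k+1)}=\bG(x,\bT^{(k)})$ increase coefficientwise to $\bT$, and $\bT^{(k)}(a)\le\bfb$ by induction. Hence $\bT(a)\le\bfb$ and $a\le\rho$. Let $\mathbf e=\bfb-\bT(a)$. The fundamental theorem of calculus, applied to each monomial of $G_i$, gives
\[
e_i=G_i(a,\bfb)-G_i(a,\bT(a))=\sum_{j:\,e_j>0}M_{ij}(a,\bfb)\,e_j .
\]
If $\mathbf e\ne\mathbf 0$ then $\mathbf e>\mathbf 0$ by irreducibility. So $M(a,\bfb)$ is finite and fixes a positive vector, and its spectral radius is $1$. If $J(a,\bfb)$ is finite, then $M(a,\bfb)\le J(a,\bfb)$, with strict inequality in each entry of $J$ that depends on $\bfy$. There is such an entry, so $\Lambda(a,\bfb)>1$.
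\end{proof}

\begin{theorem}\label{level}
There is a nonnegative power series $Q(x,\bfy)$ such that:
\begin{enumerate}
\item $Q$ contains monomials $x^{n_0},x^{n_1}y_1,\dots,x^{n_m}y_m$.
\item Every positive solution $p$ has $Q(p)\le1$, with equality iff $\Lambda(p)\ge1$. In particular $Q=1$ on $\CP$.
\item Every interior spurious point has $x<\rho$, and $Q$ converges in a neighborhood of it.
\end{enumerate}
\end{theorem}

\begin{proof}
Number the equations so that $\partial^2G_1/\partial y_j\partial y_k\ne0$ for some $j,k$, and write
\[
M=\begin{pmatrix}M_{11}&\mathbf r\\ \mathbf c&M'\end{pmatrix},\qquad
Q_0=M_{11}+\sum_{l\ge0}\mathbf r\,(M')^l\,\mathbf c .
\]
Thus $Q_0$ counts weighted walks from the index $1$ to their first return. We show that $Q_0$ satisfies (b) and (c), and then modify it to obtain (a).

On the curve $\bfy=\bT(x)$ one has $M=J$. By Lemma \ref{solutions} and Proposition \ref{known}(a), at every positive solution $p$ the matrix $M(p)$ is therefore finite, with spectral radius $\lambda=\min(\Lambda(p),1)$. The spectral radius of $M'(p)$ is smaller. Eliminating all but the first coordinate from the equations for a positive eigenvector gives
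\[
\lambda=M_{11}+\sum_{l\ge0}\lambda^{-l-1}\,\mathbf r\,(M')^l\,\mathbf c\qquad\text{at }p.
\]
So $Q_0(p)\le\lambda$, with equality if $\lambda=1$. This is (b).

Let $(a,\bfb)$ be interior and spurious. If $a=\rho$ then $(\rho,\btau)\le(a,\bfb)$, so $(\rho,\btau)$ is interior too, and parts (b) and (c) of Proposition \ref{known} give a contradiction. Thus $a<\rho$, and $\bfb>\bT(a)$ by Proposition \ref{known}(a) and Lemma \ref{solutions}. Near $(a,\bfb)$ we then have $M\le J<\infty$, and by continuity $M'$ has spectral radius less than $1$ there. This gives (c).

Every nonzero entry of $M$ contains a power of $x$, and $M_{1j}$ contains some $x^ny_k$. By irreducibility $Q_0$ contains monomials of both these kinds. Now consider the substitution of $\frac12(\bfy+\bG)$ for $\bfy$ in a nonnegative series. It preserves the values at solutions, convergence near interior solutions, and all monomials already present. From a monomial divisible by $y_i$ it produces one of the form $x^ny_i$, because each $G_l$ contains a power of $x$. It also produces one divisible by $y_l$ whenever $J_{il}\ne0$. Applying it $m$ times to $Q_0$ gives the required $Q$.
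\end{proof}

\subsection{Necessary conditions}

\begin{definition}
A set of positive points is a \emph{convex antichain} if none of its points is $\le$ a weighted geometric mean of finitely many of the others.
\end{definition}

\begin{corollary}\label{convex}
$\CP$ is a convex antichain.
\end{corollary}

\begin{proof}
Let $p,q_1,\dots,q_k\in\CP$ and $p\le q=\prod q_i^{\lambda_i}$, where $\lambda_i>0$ and $\sum\lambda_i=1$. For each monomial, $p^\alpha\le q^\alpha\le\sum\lambda_iq_i^\alpha$. Since $Q=1$ on $\CP$, both are equalities for each monomial of $Q$. These monomials therefore take the same values at $p$ and at every $q_i$. By Theorem \ref{level}(a), $q_i=p$ for all $i$.
\end{proof}

\begin{definition}\label{admissible}
A set $S\subseteq(0,\infty)^{m+1}$ is \emph{admissible} if:
\begin{enumerate}
\item there are an integer $n\ge1$ and a constant $C$ with $x^n\le Cy_i$ on $S$ for all $i$;
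\item there are a nonempty open convex set $\Omega\subseteq\R^{m+1}$ and real analytic functions $\phi,h$ on $\Omega$ such that the gradient $\nabla\phi$ is everywhere a positive vector, the Hessian $\phi''$ is everywhere positive definite, and
\[
\log S=\{u\in\Omega:\phi(u)=h(u)=0\}.
\]
\end{enumerate}
\end{definition}

\begin{corollary}\label{necessary}
The set of interior spurious points is admissible.
\end{corollary}

\begin{proof}
At a positive solution $y_i\ge G_i(x,\mathbf 0)$ and $x\le\rho$, which gives (a). For (b), let $\Omega$ be the interior of the convex set of those $u$ for which $e^u$ has first coordinate less than $\rho$ and lies in $\domp(\bG)\cap\domp(Q)$. It contains every $u<\log(\rho,\btau)$. The function $\phi(u)=Q(e^u)-1$ has positive gradient and positive definite Hessian, since the exponents of $Q$ span $\R^{m+1}$. Let $h(u)$ be the value of $\sum_i(G_i-y_i)^2+\det(I-J)^2$ at $e^u$, and apply Theorem \ref{level}(b),(c).
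\end{proof}

\section{Nonnegative Series on a Convex Hypersurface}\label{sec interp}

Fix $\Omega\subseteq\R^d$ and $\phi$ as in Definition \ref{admissible}(b), with $H=\{\phi=0\}$ nonempty, and fix a real analytic $f:\Omega\to[1,2]$. The goal is a nonnegative series $P$ with $P(e^u)=f(u)$ on $H$. Multiplication by $e^{N\phi}$ does not change a function on $H$, but it makes the relevant Fourier coefficients positive. We use this for $N=1,2,4,\dots$, each time removing part of what remains of $f$, on a region that grows with $N$.

In this section $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. The number $r_0>0$ will be taken sufficiently small in terms of $d$; the constants $C,c$ do not depend on it.

\subsection{A local scale}
Choose a $1$-Lipschitz function $r:\Omega\to(0,r_0]$ such that for each $u\in\Omega$, with $r=r(u)$:
\begin{itemize}
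\item the real ball of radius $r$ about $u$ lies in $\Omega$;
\item $\phi$ and $f$ extend holomorphically to the complex ball $|w-u|<r$, where their partial derivatives of orders $1,2,3$ have modulus at most $1/r$;
\item $\nabla\phi(u)\ge r\one$, and the eigenvalues of $\phi''(u)$ are at least $r$.
\end{itemize}
These conditions persist when $r$ decreases, and near any point they hold with a constant $r$. So if $r^*(v)$ is half the supremum of the values $r\le r_0$ allowed at $v$, one can take $r(u)=\inf_{v\in\Omega}\big(r^*(v)+|u-v|\big)$. The next lemma is an analytic variant of the usual regularized distance.

\begin{lemma}\label{scale}
There is a function $\eps$, holomorphic on the union $V$ of the complex balls $|w-u|<c\,r(u)$, $u\in\Omega$, such that
\[
c\,r(u)^{41d}\le\eps(u)\le C\,r(u)^{41d},\qquad |\eps(w)-\eps(u)|\le\tfrac12\eps(u)
\]
for $u\in\Omega$ and $w$ in the ball about $u$.
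\end{lemma}

\begin{proof}
Let
\[
R(w)=\int_\Omega\Big(r(v)^2+\sum_j(w_j-v_j)^2\Big)^{-21d}dv .
\]
By the Lipschitz property, $s^2=r(v)^2+|u-v|^2$ is within constant factors of $r(u)^2+|u-v|^2$, and $r(u)\le\sqrt2\,s$. For $|w-u|\le r(u)/10$ the expression in parentheses differs from $s^2$ by less than $s^2/3$. So $R$ is holomorphic on this ball and $|R|\le Cr(u)^{-41d}$ there. Integrating only over $|v-u|<r(u)$ gives $R(u)\ge c\,r(u)^{-41d}$. By Cauchy's estimate, $|R(w)/R(u)-1|\le1/3$ for $|w-u|<c\,r(u)$. Take $\eps=1/R$.
\end{proof}

Put $\psi=\phi-\eps$. On the ball $|w-u|\le r^2$, where $r=r(u)$, the partial derivatives of $\eps$ of order $k\le3$ are bounded by $C\eps(u)r^{-k}$. Hence $\nabla\psi(u)>\mathbf 0$, the eigenvalues of $\psi''(u)$ are at least $r/2$, and the partial derivatives of $\psi$ of orders $1,2,3$ are bounded by $2/r$ on that ball.

Let $U=\{u+i\theta:u\in\Omega,\ |\theta|\le r(u)^3\}\subseteq V$. For $w\in U$ we always write $w=u+i\theta$. By Taylor's formula,
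\begin{equation}\label{taylor}
\psi(w)-\psi(u)-i\nabla\psi(u)\cdot\theta=-\tfrac12\big(1+O(r_0)\big)\,\theta^{T}\psi''(u)\theta ,
\end{equation}
since the cubic remainder is at most $Cr^2|\theta|^2$. Consequently
\begin{equation}\label{omega}
\omega(w):=\psi(u)-\operatorname{Re}\psi(w)\ \ge\ \tfrac13\,\theta^T\psi''(u)\theta\ \ge\ \tfrac16\,r(u)|\theta|^2 .
\end{equation}
For $u,v\in\Omega$ put $\Delta(u,v)=\psi(u)-\psi(v)-\nabla\psi(v)\cdot(u-v)\ge0$. Integrating $\psi''$ over the part of the segment $[v,u]$ within distance $r(v)/5$ of $v$ shows that
\begin{equation}\label{gap}
\Delta(u,v)\ge c\,r(v)^3\qquad\text{if }|u-v|\ge r(v)/5 .
\end{equation}

\subsection{One step of approximation}
Fix $N\ge1$, and put
\[
\mu(u)=1-e^{-N\eps(u)}\le\min\big(1,N\eps(u)\big),\qquad
\psi_\alpha(u)=N\psi(u)-\alpha\cdot u\quad(\alpha\in\mathbb Z^d).
\]
Let $I_N$ be the set of $\alpha\in\mathbb Z^d$ of the form $N\nabla\psi(v_\alpha)$ with $r(v_\alpha)\ge N^{-1/10}$. The point $v_\alpha$ is unique, being the minimizer of $\psi_\alpha$ on $\Omega$. Each $\alpha\in I_N$ has positive entries and $|\alpha|\le CN^2$, so $|I_N|\le CN^{2d}$. Also $I_N$ is empty unless $N\ge1/r_0$.

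For $g$ holomorphic on $V$ and real on $\Omega$ define
\[
\cP_Ng(w)=\sum_{\alpha\in I_N}b_\alpha e^{\alpha\cdot w},\qquad
b_\alpha=\frac1{(2\pi)^d}\int_{|\theta|\le r(v_\alpha)^3}g(v_\alpha+i\theta)\,e^{-\alpha\cdot(v_\alpha+i\theta)}\,d\theta .
\]
The $b_\alpha$ are real, by the symmetry $\theta\mapsto-\theta$. Set $b_\alpha=0$ for $\alpha\notin I_N$.

\begin{lemma}\label{approx}
Suppose $|g(w)|\le3\mu(u)e^{N\psi(u)-N\omega(w)/2}$ on $U$. Then for $w\in U$:
\begin{enumerate}
\item $|b_\alpha e^{\alpha\cdot w}|\le C\mu(v_\alpha)e^{N\psi(u)-N\Delta(u,v_\alpha)}$ for $\alpha\in I_N$;
\item $|\cP_Ng(w)|\le Cr_0N^{-1}e^{N\psi(u)}$ if $r(u)<2N^{-1/10}$;
\item $|g(w)-\cP_Ng(w)|\le Cr_0N^{-1}e^{N\psi(u)-2N\eps(u)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition gives $|b_\alpha|\le C\mu(v_\alpha)e^{\psi_\alpha(v_\alpha)}$. Since $\psi_\alpha(v_\alpha)=\psi_\alpha(u)-N\Delta(u,v_\alpha)$, this is (a). Now fix $u$ and write $r=r(u)$.

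\medskip\noindent
{\sf CASE I:} $r<2N^{-1/10}$. By Lemma \ref{scale}, any $v$ with $r(v)\le3N^{-1/10}$ satisfies
\begin{equation}\label{edge}
\mu(v)\le N\eps(v)\le Cr_0N^{1-4d}\le Cr_0N^{-2d-1}.
\end{equation}
Let $\alpha\in I_N$. If $|u-v_\alpha|<r(v_\alpha)/5$ then $r(v_\alpha)\le5r/4$, so \eqref{edge} applies to $v_\alpha$. Otherwise \eqref{gap} gives $N\Delta(u,v_\alpha)\ge cN^{7/10}$, whence
\[
e^{-N\Delta(u,v_\alpha)}\le CN^{-2d-2}\le Cr_0N^{-2d-1}.
\]
Summing (a) over $I_N$ proves (b). By \eqref{edge} with $v=u$, the same bound holds for $|g(w)|$, and $e^{2N\eps(u)}\le C$. This proves (c) in this case.

\medskip\noindent
{\sf CASE II:} $r\ge2N^{-1/10}$. Let $\mathcal B$ be the closed real ball of radius $r/4$ about $u$. For $v\in\mathcal B$ we have $3r/4\le r(v)\le5r/4$. By scaling a fixed bump function, choose a smooth $\chi(\theta)\in[0,1]$ that is $1$ for $|\theta|\le r^3/8$ and $0$ for $|\theta|\ge r^3/4$. For $\alpha\in\mathbb Z^d$ and $v\in\mathcal B$ put
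\[
a_\alpha(v)=\frac1{(2\pi)^d}\int\chi(\theta)\,g(v+i\theta)\,e^{-\alpha\cdot(v+i\theta)}\,d\theta .
\]
Where $\chi\neq1$ one has $\omega\ge cr^7$, by \eqref{omega}. Therefore
\begin{gather}
|a_\alpha(v)|\le Ce^{\psi_\alpha(v)},\qquad |\nabla a_\alpha(v)|\le Ce^{\psi_\alpha(v)-cNr^7},\label{abound}\\
|a_\alpha(v_\alpha)-b_\alpha|\le Ce^{\psi_\alpha(v_\alpha)-cNr^7}\quad\text{if }\alpha\in I_N\text{ and }v_\alpha\in\mathcal B.\label{cut}
\end{gather}
For the gradient bound, use the Cauchy--Riemann equations and integrate by parts, so that the derivative falls on $\chi$.

We claim that for every $\alpha\in\mathbb Z^d$,
\begin{equation}\label{coeff}
|a_\alpha(u)-b_\alpha|\le Ce^{\psi_\alpha(u)-cNr^7}.
\end{equation}
Let $v$ minimize $\psi_\alpha$ on $\mathcal B$. By convexity $\psi_\alpha\le\psi_\alpha(u)$ on $[u,v]$, so \eqref{abound} bounds $|a_\alpha(u)-a_\alpha(v)|$ by the right side of \eqref{coeff}. If $v$ is interior to $\mathcal B$ then $\alpha\in I_N$ and $v=v_\alpha$, and \eqref{cut} proves the claim. If not, then $|u-v|=r/4\ge r(v)/5$. Minimality gives $\nabla\psi_\alpha(v)\cdot(u-v)\ge0$, so by \eqref{gap}
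\[
\psi_\alpha(v)\le\psi_\alpha(u)-N\Delta(u,v)\le\psi_\alpha(u)-cNr^3 .
\]
Both $|a_\alpha(v)|$ and $|b_\alpha|$ are at most $Ce^{\psi_\alpha(v)}$, the latter because $v_\alpha$ is a global minimizer when $\alpha\in I_N$. The claim follows.

Regard
\[
\Gamma(\theta)=e^{-N\psi(u)}\big(\chi(\theta)g(u+i\theta)-\cP_Ng(u+i\theta)\big)
\]
as a smooth function on the torus $[-\pi,\pi]^d$. By \eqref{coeff} its Fourier coefficients are at most $Ce^{-cNr^7}$. Its derivatives of order at most $2d+2$ are bounded by $CN^C$. For the second term this follows from (a). For the first, use $1/r\le N$ and Cauchy's estimates on balls of radius $N^{-2}$; these balls lie in $U$, and $|g|\le Ce^{N\psi(u)}$ on them. So the $\alpha$th Fourier coefficient is also at most $CN^C(1+|\alpha|)^{-2d-2}$. Summing the geometric mean of the two bounds gives $|\Gamma|\le CN^Ce^{-cNr^7}$. The function $e^{-N\psi(u)}(1-\chi)g$ obeys the same bound, so
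\[
|g(w)-\cP_Ng(w)|\le CN^Ce^{N\psi(u)-cNr^7}.
\]
Here $2\eps(u)\le cr^7/2$ and $Nr^7\ge N^{3/10}$. Since $N^Ce^{-cN^{3/10}/2}\le CN^{-2}$ and $N\ge1/r_0$, we obtain (c).
\end{proof}

\begin{lemma}\label{positive}
Suppose that on $U$
\[
g(w)=\mu(u)\big(f(u)+\eta(w)\big)e^{N\psi(w)},\qquad|\eta(w)|\le3^{-d}e^{N\omega(w)/2}.
\]
Then $g$ satisfies the hypothesis of Lemma \ref{approx}, and $b_\alpha>0$ for all $\alpha\in I_N$.
\end{lemma}

\begin{proof}
The first assertion follows from $f\le2$ and $\omega\ge0$. Let $v=v_\alpha$, and substitute $t=(N\psi''(v))^{1/2}\theta$. By \eqref{taylor}, $b_\alpha$ is a positive multiple of
\[
\int\big(f(v)+\eta\big)\,e^{-(1+O(r_0))|t|^2/2}\,dt .
\]
The region of integration contains the ball $|t|^2\le Nr(v)^7/2$, and $Nr(v)^7\ge r_0^{-3}$. So the term $f(v)$ contributes $f(v)(2\pi)^{d/2}+o(1)$, uniformly as $r_0\to0$. By \eqref{omega}, the contribution of $\eta$ has modulus at most
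\[
3^{-d}\int e^{-|t|^2/6}\,dt=3^{-d/2}(2\pi)^{d/2}.
\]
Since $f(v)\ge1$, the real number $b_\alpha$ is positive when $r_0$ is small.
\end{proof}

\subsection{Summing the steps}

\begin{proposition}\label{interp}
With $\Omega$, $\phi$, $H$ and $f$ as above:
\begin{enumerate}
\item There is a nonnegative series $P$, divisible by $\Pi$ and convergent in a neighborhood of $e^H$, such that $P(e^u)=f(u)$ for all $u\in H$.
\item When $f=1$, there is in addition a nonnegative series $D$, with constant term $1$ and bounded on a neighborhood of $e^H$, such that $P\ne1$ on $\domp(D)\setminus e^H$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $N=1,2,4,\dots$ define holomorphic functions on $V$ by
\[
F_1=fe^{\phi},\qquad g_N=(1-e^{-N\eps})F_N,\qquad F_{2N}=(F_N-\cP_Ng_N)\,e^{N\phi}.
\]
Write $F_N=(f+E_N)e^{N\psi}$. Then $E_1=f(e^\eps-1)$, and since $F_N=e^{-N\eps}F_N+g_N$,
\[
E_{2N}=E_N+(g_N-\cP_Ng_N)\,e^{N\eps-N\psi}.
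\]
We show by induction that
\begin{equation}\label{induct}
|E_N|\le\tfrac12\,3^{-d}e^{N\omega/2}\qquad\text{on }U.
\end{equation}
This holds for $N=1$, as $|E_1|\le Cr_0$. Assume it for $1,2,4,\dots,N$. On $U$ we have $|f(w)-f(u)|\le Cr_0$ and
\[
\big|e^{-N\eps(w)}-e^{-N\eps(u)}\big|\le Cr_0\,N\eps(u)\,e^{-N\eps(u)/2}\le Cr_0\,\mu(u),
\]
using $te^{-t/2}\le1-e^{-t}$. Thus
\[
g_N(w)=\mu(u)\big(1+O(r_0)\big)\big(f(u)+O(r_0)+E_N(w)\big)e^{N\psi(w)},
\]
and Lemma \ref{positive} applies to $g_N$. By Lemma \ref{approx}(c), $|E_{2N}-E_N|\le Cr_0N^{-1}e^{N\omega}$. Adding the corresponding bounds for the earlier steps gives $|E_{2N}|\le Cr_0e^{N\omega}$, with $C$ independent of $N$. For small $r_0$ this is \eqref{induct} for $2N$.

Each $\cP_Ng_N$ is now a nonnegative polynomial in $\bfz=e^w$, divisible by $\Pi$. By Lemma \ref{approx}(a) its value at $u\in\Omega$ is at most $CN^{2d}e^{N\psi(u)}$. So $P(e^u)=\sum_N\cP_Ng_N(u)$ converges on the open convex set $\Omega_1=\{\psi<0\}$, which contains $H$, and it defines a nonnegative series $P$. On $\Omega$ we have $0<F_N\le3e^{N\psi}$ by \eqref{induct}, and $\cP_Ng_N=F_N-e^{-N\phi}F_{2N}$. Summing,
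\begin{equation}\label{telescope}
P(e^u)=f(u)e^{\phi(u)}+\sum_N\big(1-e^{-N\phi(u)}\big)F_{2N}(u)\qquad(u\in\Omega_1).
\end{equation}
Setting $\phi(u)=0$ proves (a).

For (b), let $f=1$, and let $\mathcal K$ be the closure of the set of points of $\R^d$ that are $\le$ some point of $\Omega_1$. It is a closed convex neighborhood of $H$. We first show that $P(e^u)\ne1$ for $u\in\mathcal K\setminus H$. Take $u_j\to u$ with $u_j\le u_j'\in\Omega_1$.

Suppose $u\in\Omega$. Then $\psi(u)\le0$, since $\psi$ is increasing. If $\psi(u)<0$, then \eqref{telescope} shows that $P(e^u)-1$ has the sign of $\phi(u)$, so it is not zero. If $\psi(u)=0$, then a slightly smaller point has $\psi<0<\phi$, and $P(e^u)>1$ by monotonicity.

Suppose $u\notin\Omega$, and fix $N$. The function $r$ is at most the distance to the complement of $\Omega$. So for large $j$ the segment $[u_j,u_j']$ contains a point $v\in\Omega$ with $r(v)<2N^{-1/10}$, and necessarily $\psi(v)<0$. By Lemma \ref{approx}(b), $\cP_Ng_N(u_j)\le\cP_Ng_N(v)\le Cr_0/N$. Letting $j\to\infty$ and summing over $N$ gives $P(e^u)\le Cr_0<1$.

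It remains to find $D$ with $\domp(D)=e^{\mathcal K}$, and the classical construction of a series with a given domain of convergence does this. Let $\sigma(\ell)=\sup_{u\in\mathcal K}\ell\cdot u$ and
\[
D=\sum_{\alpha\in\mathbb N^d}(1+|\alpha|)^{-d-1}e^{-\sigma(\alpha)}\,\bfz^\alpha ,
\]
where $e^{-\infty}=0$. This series has constant term $1$ and is bounded on $e^{\mathcal K}$. If $u\notin\mathcal K$, separation gives $\ell\ge\mathbf 0$ with $\ell\cdot u>\sigma(\ell)$. By convexity $\sigma(\nabla\psi(v))\le\nabla\psi(v)\cdot v-\psi(v)$. As $\sigma$ is sublinear, the strict inequality persists for $\ell+t\nabla\psi(v)$, with $t>0$ small and $v$ in a small ball. These positive vectors fill an open set, so one of them is rational. Along its multiples the terms of $D(e^u)$ are unbounded.
\end{proof}

\section{Systems with Prescribed Characteristic Points}\label{sec build}

In this section $m\ge2$.

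\subsection{A normal form}
All our systems will have the shape
\begin{equation}\label{normal}
y_i=y_i\,A(x,\bfy)+W(x,\bfy),\qquad 1\le i\le m,
\end{equation}
where $A$ is nonnegative but $W$ may have negative coefficients.

\begin{lemma}\label{normal lemma}
Suppose \eqref{normal} is well-conditioned, and that either $A$ and $W$ are polynomials, or $W\succeq-\frac12y_iA$ for all $i$.
\begin{enumerate}
\item Every spurious point has $A=1$ and $W=0$.
\item Let $p$ be a positive point with $A(p)=1$ and $W(p)=0$. If near $p$ both series converge absolutely and $W$ takes nonnegative values, then $p$ is an interior spurious point.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the second hypothesis $y_iA\preceq2G_i$ and $W^\sharp\preceq3G_i$. So in both cases $A$, $W$ and their $\bfy$-derivatives converge absolutely wherever $\bG$ and $J$ do. There the system reads $(1-A)\bfy=W\one$, and
\[
J_{ij}=A\,\delta_{ij}+y_i\,\frac{\partial A}{\partial y_j}+\frac{\partial W}{\partial y_j}.
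\]
At a characteristic point with $A\ne1$ all the $y_i$ are equal, so $J-AI$ has equal rows. The eigenvalues of $J$ are then $A$ and the common row sum of $J$, which is $\Lambda$. Hence $\Lambda=1$, and the point is $(\rho,\btau)$ by Proposition \ref{known}(d). A spurious point therefore has $A=1$, and so $W=0$.

In (b), $p$ is a solution and a local minimum of $W$. So $J-I=(y_i\,\partial A/\partial y_j)$ has rank at most $1<m$, and $p\in\CP$. This nonnegative matrix is nonzero, by irreducibility, so $\Lambda(p)>1$ and $p$ is spurious.
\end{proof}

\subsection{Arbitrary sets}

\begin{theorem}\label{main}
Let $m\ge2$. For a set $S\subseteq(0,\infty)^{m+1}$ the following are equivalent:
\begin{enumerate}
\item $S$ is admissible.
\item $S$ is the set of interior spurious points of a well-conditioned system of $m$ equations.
\item $S$ is the set of all spurious points of a well-conditioned system of $m$ equations, and all of them are interior.
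\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Corollary \ref{necessary}. Assume (a). If $S$ is empty, use \eqref{normal} with $A=0$ and $W=x(1+y_1\cdots y_m)$. Otherwise take $n,\Omega,\phi,h$ from Definition \ref{admissible}, and let $H=\{\phi=0\}$.

Proposition \ref{interp} gives series $P_1$ and $D$ for $f=1$, and a series $P_2$ for $f=1+h^2/(1+h^2)$. Then
\begin{equation}\label{cutout}
S=\{p\in\domp(D):P_1(p)=P_2(p)=1\}.
\end{equation}
Put
\[
R=x^n(P_1+P_2)D,\qquad B=\sum_iR/y_i .
\]
Since $\Pi$ divides $R$, the series $B$ is a nonnegative power series divisible by $x$. It converges near $S$. It is bounded on $S$, because $P_1+P_2$, $D$ and the $x^n/y_i$ are. Choose $\beta>\sup_SB$, and let $\Omega'$ be the interior of the convex set $\{u\in\Omega:B(e^u)<\beta\}$. Then $\log S\subseteq\Omega'$. Proposition \ref{interp}(a), applied on $\Omega'$ to $f(u)=2-B(e^u)/\beta$, gives a series $P_3$. Define
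\[
A=\frac12\Big(P_3+\frac B\beta\Big),\qquad W=\frac{x^n}{8\beta}\Big((1-P_1)^2+(1-P_2)^2\Big).
\]
Both converge absolutely near $S$, and on $S$ we have $A=1$ and $W=0$. Moreover
\[
W\succeq-\frac{x^n(P_1+P_2)}{4\beta}\succeq-\frac R{4\beta}\succeq-\frac12\,y_iA ,
\]
so that $G_i=y_iA+W\succeq\frac12y_iA\succeq R/(4\beta)$.

Thus each $G_i$ is nonnegative and contains a multiple of $\Pi$, which makes the system irreducible and nonlinear. Also $x$ divides $G_i$, and $G_i(x,\mathbf 0)=x^n/(4\beta)$. So the system is well-conditioned. By Lemma \ref{normal lemma}(b), every point of $S$ is an interior spurious point. Conversely, at any spurious point $R$ converges, hence so do $P_1$, $P_2$ and $D$. By Lemma \ref{normal lemma}(a) we have $W=0$ there, and \eqref{cutout} puts the point in $S$.
\end{proof}

\subsection{Finite sets}
For finite sets an elementary lemma replaces Proposition \ref{interp}, and we can control the extreme point as well.

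\begin{lemma}\label{peak}
A finite set $Z$ of positive points is a convex antichain iff each of its points is the unique maximizer on $Z$ of some monomial. In that case the monomials can be taken divisible by $\Pi$, and every positive function on $Z$ is the restriction of a nonnegative polynomial divisible by $\Pi$.
\end{lemma}

\begin{proof}
The unique maximizer of a monomial cannot lie below a geometric mean of the other points. Conversely, for $p$ in a convex antichain, separate $\log p$ strictly from the closed convex set $\operatorname{conv}\log(Z\setminus\{p\})-[0,\infty)^d$. The separating vector is nonnegative, and can be perturbed and scaled to a positive integer vector $\alpha_p$.

As $k\to\infty$, the matrix of values on $Z$ of the monomials $(\bfz^{\alpha_p}/p^{\alpha_p})^k$ tends to the identity. So for large $k$ a given positive function is a combination of them with positive coefficients.
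\end{proof}

\begin{theorem}\label{finite}
Let $m\ge2$ and let $Z\subseteq(0,\infty)^{m+1}$ be finite.
\begin{enumerate}
\item $Z=\CP$ for some well-conditioned system iff $Z$ is a convex antichain.
\item $Z=\CP$ for some well-conditioned polynomial system iff $Z$ is a convex antichain and exactly one of its points has the largest first coordinate.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Corollary \ref{convex} and Proposition \ref{known}(b),(c).

For sufficiency in (b), write $Z=S\cup\{p\}$, where $p\notin S$ has the largest first coordinate. After rescaling the variables we may assume $p=(1,\one)$. Choose $\xi\in(0,1)$ with $x<\xi$ on $S$. Lemma \ref{peak} gives nonnegative polynomials $P$ and $K$, divisible by $\Pi$, with $P=1$ on $Z$, $K=x$ on $S$, and $K(p)=\xi^2/4$. Put
\[
W_0=(1-P)^2+\Pi\prod_{q\in S}|\bfz-q|^2,\qquad R=x(W_0-1)^\sharp+2x^2(1+y_1^2)K .
\]
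At positive points $W_0\ge0$, with equality exactly on $S$. Also $\Pi$ divides $R$. For small $\delta>0$ the polynomial $xK/\xi^2+\delta\sum_iR/y_i$ is less than $1$ on $S$ and less than $1/2$ at $p$. Adding a polynomial from Lemma \ref{peak}, we obtain a nonnegative $E$, divisible by $x$, with
\[
E=1\text{ on }S,\qquad E(p)=\tfrac12,\qquad xK\preceq\xi^2E,\qquad\delta R\preceq y_iE .
\]
For $n\ge2$ and $s,t\in[0,1]$ let
\[
A=\frac1nE+\Big(1-\frac1n\Big)E^n,\qquad W=\frac\delta{2n}\,xW_0+x(s+ty_1^2)(x^n-K^n)^2 .
\]
Once $\xi^{2n-2}\le\delta/4$ we have
\[
-W\preceq\frac\delta{2n}R+R\,(xK)^{n-1}\preceq\frac1{2n}y_iE+\frac14y_iE^n\preceq\frac12y_iA .
\]
So $G_i\succeq\delta R/(2n)$, and $G_i(x,\mathbf 0)$ contains $x$. As before, \eqref{normal} is well-conditioned. By Lemma \ref{normal lemma} its set of spurious points is $S$.

Given $\lambda\in(0,1]$, consider the conditions
\[
A+W=1,\qquad A+\sum_j\frac{\partial(A+W)}{\partial y_j}=\lambda\qquad\text{at }p.
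\]
They say that $p$ is a solution and $J(p)\one=\lambda\one$, so that $\Lambda(p)=\lambda$. They are linear equations in $(s,t)$. Since $E(p)<1$ and $K(p)<1$, they tend to $s+t=1$, $2t=\lambda$ as $n\to\infty$. For large $n$ they therefore have a solution in $(0,1)^2$. Taking $\lambda=1$ makes $p$ characteristic and equal to $(\rho,\btau)$. Then $\CP=Z$.

For (a), put $S=Z$ and adjoin a point $p=(a,b\one)$, where $a$ exceeds all first coordinates in $S$. By Lemma \ref{peak}, $S\cup\{p\}$ is a convex antichain if $b$ is small enough. Rescale and repeat the construction with $\lambda=1/2$, after adding $\Pi\sum_{k\ge1}x^k/k^2$ to $R$. All series involved are polynomial in $\bfy$ and converge for $x\le1$, so the argument is unchanged, but now $\bG$ diverges for $x>1$. Hence $\rho\le1$. Since $\Lambda(p)=1/2$, Lemma \ref{solutions} gives $p=(1,\bT(1))=(\rho,\btau)$. This point is not characteristic, so $\CP=Z$.
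\end{proof}

\section{Infinite Sets in Polynomial Systems}\label{sec poly}

A subset of $\R^n$ is \emph{primary semialgebraic} if it has the form
\[
X=\{t:f_1(t)=\dots=f_k(t)=0,\ g_1(t)>0,\dots,g_l(t)>0\}
\]
with polynomials $f_i,g_j$. This is the class of sets in Mn\"ev's universality theorem for point configurations \cite{Mn}. It also describes the spurious points of polynomial systems, up to isomorphism.

\begin{theorem}\label{universal}
The spurious points of a well-conditioned polynomial system form a primary semialgebraic set. Conversely, for every primary semialgebraic set $X$ there is a well-conditioned polynomial system $\bfy=x\,\mathbf\Phi(\bfy)$ whose set of spurious points is carried bijectively onto $X$ by a linear map, the inverse being given by rational functions without poles on $X$. If the $f_i$ and $g_j$ have integer coefficients, so does $\mathbf\Phi$.
\end{theorem}

\begin{proof}
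By Proposition \ref{known}, the spurious points are defined by the characteristic equations together with $0<x<\rho$ and $y_i>0$.

For the converse let $n\ge1$, $m=2n+l+1$ and $Y=y_1\cdots y_m$. Define a linear map by $t_j=y_{n+j}-y_j$, $1\le j\le n$. Let $F(\bfy)$ be the sum of the squares of the polynomials
\[
f_i(t)\quad(i\le k),\qquad y_j-1-t_j^2\quad(j\le n),\qquad y_{2n+j}-g_j(t)\quad(j\le l).
\]
The positive solutions of $Y=1$, $F=0$ are mapped bijectively onto $X$. Indeed the inverse is
\[
y_j=1+t_j^2,\quad y_{n+j}=1+t_j+t_j^2,\quad y_{2n+j}=g_j(t),\quad y_m=\frac1{y_1\cdots y_{m-1}}.
\]
Now use \eqref{normal} with
\begin{equation}\label{poly}
A=xB,\qquad B=(2+F^\sharp)\sum_iY/y_i,\qquad W=x\big((1-Y)^2+YF\big).
\end{equation}
Then $G_i\succeq x(1+Y^2)$, so the system is well-conditioned. By Lemma \ref{normal lemma} its spurious points are the points $(1/B(\bfy),\bfy)$ with $\bfy>\mathbf 0$, $Y=1$ and $F=0$.
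\end{proof}

So the finiteness question of \cite{BBY} has a negative answer. The next result measures how badly finiteness can fail for a given $m$, and shows that it does hold generically.

\begin{proposition}\label{dimension}
Let $\bfy=\bG(x,\bfy)$ be a well-conditioned polynomial system of $m\ge2$ equations.
\begin{enumerate}
\item $\dim\CP\le m-1$, and for each $m$ there is a system attaining this bound.
\item For all $\mathbf c\in(0,\infty)^m$ outside a semialgebraic set of dimension less than $m$, the system $y_i=c_iG_i(x,\bfy)$ has finitely many characteristic points.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For each $\bfy>\mathbf 0$ the equation $G_1(x,\bfy)=y_1$ has exactly one positive root $x(\bfy)$, which is analytic in $\bfy$. So $\CP$ projects injectively into the zero set of the analytic function $\det\big(I-J(x(\bfy),\bfy)\big)$ on $(0,\infty)^m$. This function is nonzero at $\bT(a)$ for $0<a<\rho$, so its zero set has empty interior. As $\CP$ is semialgebraic, $\dim\CP\le m-1$. Equality holds for \eqref{poly} with $F=0$.

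(b) The rational function $\det\big(\operatorname{diag}(G_i/y_i)-J\big)$ is nonzero at $(a,\bT(a))$ for $0<a<\rho$. So its set $\Sigma$ of positive zeros has dimension at most $m$. The characteristic points of $y_i=c_iG_i$ form the fiber over $\mathbf c$ of the map $(y_1/G_1,\dots,y_m/G_m):\Sigma\to\R^m$. Apply \S\ref{semialg}.
\end{proof}

\section{Some Open Problems}

\begin{question}
Which infinite sets equal $\CP$ when characteristic points on the boundary of the domain are allowed? Where can $(\rho,\btau)$ lie, given an infinite set of spurious points?
\end{question}

\begin{question}
For fixed $m$, exactly which admissible semialgebraic sets are the spurious points of a polynomial system?
\end{question}

Theorem \ref{finite} deals with finite sets, and Theorem \ref{universal} gives the answer up to isomorphism when $m$ is allowed to vary.

\appendix

\section{Examples}\label{examples}

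The first example has a curve of characteristic points. By \cite[Proposition 15]{BBY}, this cannot happen with a single equation.

\begin{example}
The system \eqref{curve} is \eqref{normal} with $A=2x(y_1+y_2)$ and $W=x(1-y_1y_2)^2$. By Lemma \ref{normal lemma} its spurious points are exactly
\[
\Big(\frac t{2+2t^2},\ t,\ \frac1t\Big),\qquad t>0 .
\]
At each of them $J$ has eigenvalues $1$ and $2$, and their first coordinates fill $(0,1/4]$. Both $T_i$ solve $y=x(1+y^2)^2$, so the one remaining characteristic point is $(\rho,\btau)=\big(3\sqrt3/16,\,1/\sqrt3,\,1/\sqrt3\big)$.
\end{example}

The next example separates Corollary \ref{convex} from the antichain theorem.

\begin{example}
The points $(2,1,1)$, $(1,2,32)$, $(1,32,2)$, $(1,7,7)$ form an antichain with a unique largest first coordinate. They cannot all be characteristic points of one system, since the last lies below the geometric mean $(1,8,8)$ of the middle two. Now replace $(1,7,7)$ by $(1,9,9)$. The four points become the unique maximizers of $x$, $y_2$, $y_1$ and $y_1y_2$. By Theorem \ref{finite} they are the full set of characteristic points of a polynomial system.
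\end{example}

Power series systems allow sets that polynomial systems do not.

\begin{example}
The set $\{\bfz>\mathbf 0:\ x+y_1+\dots+y_m=1,\ x<y_i\text{ for all }i\}$ is admissible, with $\phi(u)=\sum_je^{u_j}-1$ and $h=0$. So for $m\ge2$ the spurious points can form a set of dimension $m$. Taking for $h$ the function $\sum_i\sin^2(\pi y_i/x)$ instead gives a system whose spurious points form the countably infinite set of all
\[
\frac{(1,k_1,\dots,k_m)}{1+k_1+\dots+k_m},\qquad k_i\in\{2,3,\dots\}.
\]
\end{example}

\section{Background Material}\label{background}

\subsection{Nonnegative series}
A nonnegative series $F$ has a value in $[0,\infty]$ at each positive point. Evaluation commutes with sums, products, composition and integration, since all terms are nonnegative. The function $u\mapsto F(e^u)$ is nondecreasing and convex, and it is real analytic in the interior of the set where it is finite.

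\subsection{Perron--Frobenius theory}
Let $M$ be an irreducible nonnegative matrix. Its spectral radius is an eigenvalue with a positive eigenvector, and no other eigenvalue has a positive eigenvector. The spectral radius increases strictly if an entry is increased, and decreases strictly on passing to a proper principal submatrix. See \cite[Chapter XIII]{Ga}.

\subsection{Semialgebraic sets}\label{semialg}
Semialgebraic bijections preserve dimension, and a semialgebraic subset of $\R^m$ with empty interior has dimension less than $m$. If $\Sigma$ is semialgebraic with $\dim\Sigma\le m$, then the points over which a semialgebraic map $\Sigma\to\R^m$ has an infinite fiber form a semialgebraic set of dimension less than $m$. See \cite[\S2.8 and \S9.3]{BCR}.

\end{document}
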